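# A short proof of the Huang–Theriault theorem on homotopy gyrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Theriault decomposed the loop space of the untwisted gyration of a Poincaré duality complex. They also showed that, in the stable range, a twisted gyration is determined by the J-image of its framing and becomes untwisted after inverting explicit primes. We give a short proof of this theorem. Dependence on J follows from one application of Freudenthal's theorem. The local equivalences are induced by a degree $d$ self-map of a sphere, so they are realized by maps of unlocalized spaces, for any fundamental group. We also give short proofs of their stabilization theorems.

## 1. The theorem and its background

We work with compactly generated weak Hausdorff spaces. Fix $k\ge2$ and put
$$A=S^{n-1},\qquad D=D^k,\qquad S=\partial D=S^{k-1}.$$
Let $f:A\to X$ be a based map to a connected CW complex, and let $H$ be its homotopy fibre. For $\tau:S\to SO(n)$ define
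$$G^\tau=(X\times S)\cup(A\times D),\qquad (a,t)\sim\bigl(f(\tau(t)a),\,t\bigr)\quad\text{for }(a,t)\in A\times S. \tag{1}$$
Write $G^0$ when $\tau$ is constant at the identity. Homotopic attaching maps give homotopy equivalent spaces [Ha, Proposition 0.18], so we take all framings $\tau$ to be based.

Suppose $M=\overline M\cup_f e^n$ is a path-connected Poincaré duality complex with a single top cell, and take $X=\overline M$. Since $A\times D$ is the mapping cylinder of the projection $A\times S\to A$, the space $G^\tau$ is the homotopy pushout that defines the *homotopy gyration* $\mathcal G^\tau(M)$ in [HT].

These spaces need not be nilpotent, so we specify what localization means. For an integer $d\neq0$, call a map of connected spaces an **equivalence away from $d$** if it is an isomorphism on $\pi_1$ and its lift to universal covers is an isomorphism on $H_*(-;\mathbb Z[1/d])$.

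Such a map is an isomorphism on $H_*(-;\mathbb Z[1/d])$, and on $\pi_i\otimes\mathbb Z[1/d]$ for $i\ge2$. For nilpotent spaces it therefore becomes a homotopy equivalence after the usual localization away from the primes dividing $d$. For general spaces the same holds for homology localization and for fibrewise localization of the universal cover. When $d=\pm1$ it is a homotopy equivalence.

Let $J:\pi_{k-1}SO(n)\to\pi_{n+k-1}S^n$ be the J-homomorphism.

**Theorem 1.**

**(a)** There is a homotopy fibration $\Sigma^kH\to G^0\to X$ with a section, and
$$\Omega G^0\simeq\Omega X\times\Omega\Sigma^kH.$$

**(b)** Let $n\ge k+2$. If $J\sigma=d\cdot J\tau$ with $d\ne0$, there is a map $G^\sigma\to G^\tau$ that is an equivalence away from $d$. In particular, the homotopy type of $G^\tau$ is determined by $J\tau$, even by $J\tau$ up to sign.

**(c)** Let $n\ge k+2$. For fixed $f$ and $k$, the spaces $G^\tau$ have finitely many homotopy types. For each $\tau$ there is a map $G^0\to G^\tau$ that is:

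1. a homotopy equivalence, if $k\equiv3,5,6,7\pmod 8$;
2. an equivalence away from $2$, if $k\equiv1,2\pmod8$;
3. an equivalence away from the product of the primes $p$ with $(p-1)\mid2s$, if $k=4s$.

With $X=\overline M$, this contains all of the main theorem [HT, Theorem 1.1]. Items 1–3 are proved there in the same range $n\ge k+2$ (see [HT, Proposition 4.4]). The example in §3 shows that some dimension restriction is necessary.

### Previous work

Gyrations go back to González-Acuña, and Duan [D] used them to study circle actions. For manifolds, Huang and Theriault [HT0] decomposed $\Omega\mathcal G^\tau(M)$ after inverting the order of the image of $J$. The idea that $J$ controls the twisting is theirs. Chenery and Theriault [CT1] extended gyrations to simply connected Poincaré duality complexes and described the attaching map of the top cell.

The simplest proof of the whole theorem that I know of is the one in [HT, §§3–4]. Through six lemmas and a proposition, it passes from products to half-smash products and constructs a compatible splitting
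$$S^{n-1}\rtimes S^{k-1}\simeq S^{n-1}\vee S^{n+k-2}.$$
It then computes the twist as a matrix, using the Hilton–Milnor theorem, cup products and a desuspension of $J\tau$. Finally it localizes the resulting pushout. Part (a) is proved with Mather's cube lemma.

The later paper [CT2] treats more general sphere fibrations and still uses the half-smash model. Theriault [T2] recovers the loop decomposition by other means, in a study of inert top cells.

### What is new

The proof of (b) and (c) rests on two observations.

* The suspension of the action map $A\times S\to A$ has components $(1,0,J\tau)$. In the stable range, $J\tau$ therefore determines the attaching map in (1) itself.
* A degree $d$ map $\delta:S\to S$ induces a map $1\times\delta:G^{\tau\circ\delta}\to G^\tau$, which is an equivalence away from $d$.

These replace the half-smash reduction, the compatible splitting, the matrix calculation and the localization of a pushout. They also give a stronger conclusion, since the local equivalences exist before localization.

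For (a) we keep the idea of [HT] that the fibre is a join, but read the fibre directly from (1). As in [HT], the theorems of Bott and Adams–Quillen supply the order of the image of $J$. They are not used in (a) or (b).

Section 2 is the complete proof of Theorem 1. Sections 3 and 4, which are not needed for it, prove the stabilization theorems of [HT]. No result from the literature on gyrations is used.

## 2. Proof of Theorem 1

### Part (a)

Define $\rho:G^0\to X$ by $\rho(x,t)=x$ on $X\times S$ and $\rho(a,t)=f(a)$ on $A\times D$. It has the section $x\mapsto(x,*)$.

Let $P$ be the contractible space of paths in $X$ ending at the base point. The homotopy fibre of $\rho$ is
$$\{(y,\omega)\in G^0\times P:\ \omega(0)=\rho(y)\}.$$
Its part over $X\times S$ is $P\times S$, and its part over $A\times D$ is $H\times D$. Hence
$$\operatorname{hofib}(\rho)=(P\times S)\cup_{H\times S}(H\times D),$$
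with attaching map $((a,\omega),t)\mapsto(\omega,t)$. (The topologies agree because a quotient map remains one after taking the product with $P$ and restricting over a closed subspace.)

Since $H\times S\subset H\times D$ is a cofibration, we may replace $P$ by a point. This gives
$$\operatorname{hofib}(\rho)\simeq S\cup_{H\times S}(H\times D)=H*S^{k-1}\simeq\Sigma^kH.$$
A homotopy fibration with a section splits after looping, which proves (a). ∎

### Part (b)

**Step 1. If $J\sigma=J\tau$, then $G^\sigma\simeq G^\tau$.**

Let $\alpha_\tau:A\times S\to A$ be the map $(a,t)\mapsto\tau(t)a$. Consider its suspension on the standard splitting
$$\Sigma(A\times S)\simeq\Sigma A\vee\Sigma S\vee\Sigma(A\wedge S)=S^n\vee S^k\vee S^{n+k-1}.$$
On $S^n$ it is the identity, since $\tau$ is based. On $S^k$ it is null-homotopic, since $k<n$. On $S^{n+k-1}$ it is the Hopf construction on $\alpha_\tau$, which is the definition of $J\tau$. Thus $J\sigma=J\tau$ implies $\Sigma\alpha_\sigma\simeq\Sigma\alpha_\tau$.

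By Freudenthal's theorem [Ha, Corollary 4.24], the map $S^{n-1}\to\Omega S^n$ is $(2n-3)$-connected. So suspension $[Y,S^{n-1}]\to[\Sigma Y,S^n]$ is bijective for CW complexes $Y$ of dimension at most $2n-4$. Since
$$\dim(A\times S)=n+k-2\le2n-4,$$
we get $\alpha_\sigma\simeq\alpha_\tau$. The attaching maps $(f\alpha_\sigma,\mathrm{pr}_2)$ and $(f\alpha_\tau,\mathrm{pr}_2)$ in (1) are therefore homotopic, and $G^\sigma\simeq G^\tau$.

**Step 2. A based map $\delta:S\to S$ of degree $d\neq0$ induces a map $G^{\tau\delta}\to G^\tau$ that is an equivalence away from $d$.**

Extend $\delta$ radially over $D$ and apply $1\times\delta$ to both pieces of (1). The identified points $(a,t)$ and $(f(\tau(\delta t)a),t)$ go to the identified points $(a,\delta t)$ and $(f(\tau(\delta t)a),\delta t)$. So we obtain a map
$$\Phi:G^{\tau\delta}\to G^\tau.$$

Put $\pi=\pi_1X$. As $A$ is simply connected, van Kampen's theorem shows that attaching $A\times D$ kills exactly the factor $\pi_1S$ of $\pi_1(X\times S)$. Both gyrations thus have fundamental group $\pi$, carried by $X\times\{*\}$, on which $\Phi$ is the identity.

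Choose a lift $\tilde f:A\to\widetilde X$ to the universal cover. The universal cover of $G^\tau$ is
$$(\widetilde X\times S)\cup_{\pi\times A\times S}(\pi\times A\times D),\qquad(\gamma,a,t)\sim\bigl(\gamma\tilde f(\tau(t)a),t\bigr),$$
and likewise for $\tau\delta$. The lift of $\Phi$ is $1\times\delta$ on each of the three products displayed. On both $S$ and $D$, the map $\delta$ is a $\mathbb Z[1/d]$-homology isomorphism. By the Künneth formula and the Mayer–Vietoris sequence, so is the lift of $\Phi$.

**Conclusion.** If $J\sigma=d\cdot J\tau$, then $J\sigma=J(\tau\delta)$, because $[\tau\delta]=d[\tau]$. The required map is
$$G^\sigma\simeq G^{\tau\delta}\xrightarrow{\ \Phi\ }G^\tau.\qquad∎$$

### Part (c)

For $n\ge k+2$, the image of $J$ is a finite cyclic group. Its order $N$ is given by the following classical results.

* The group $\pi_{k-1}SO(n)$ is $0$ for $k\equiv3,5,6,7\pmod8$ and $\mathbb Z/2$ for $k\equiv1,2\pmod8$ [B]. So $N=1$ and $N\mid2$, respectively.
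* For $k=4s$, the order $N$ is the denominator of $B_{2s}/4s$, where $B_2=1/6,\ B_4=-1/30,\dots$ are the Bernoulli numbers [A, Q]. Its prime divisors are the primes $p$ with $(p-1)\mid2s$ [MS, Appendix B].

By (b) with $d=\pm1$, there are at most $\lfloor N/2\rfloor+1$ homotopy types. Items 1–3 are (b) with $\sigma=0$ and $d=N$. ∎

For $k=2$ this gives at most two homotopy types. For $k=4$ it gives at most $13$, improving the bound $24$ in [HT, Proposition 1.2].

## 3. Projective stabilizations

From now on $X=\overline M$. The connected sum $M\#T$ is the homotopy pushout of the two top-cell attaching maps $\overline M\leftarrow A\to\overline T$.

Let $\mathbb F=\mathbb C$ or $\mathbb H$, let $k=\dim_{\mathbb R}\mathbb F$, and let $n=kr$. Regard $D$ as the unit disc in $\mathbb F$ and $A$ as the unit sphere in $\mathbb F^r$. Then $S$ is a group. Define $\tau_r:S\to SO(n)$ by $\tau_r(t)a=ta$.

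The next statement contains [HT, Theorems 1.3 and 1.4]. The bundle is the one used for manifolds in [D, HT0]. It can be written down directly on (1), with no manifold structure.

**Theorem 2.** Let $r\ge2$. There is a principal bundle
$$S\to G^{\tau_r}\to M\#\mathbb FP^r$$
whose fibre inclusion is null-homotopic. We have $J\tau_r=r\eta$ for $\mathbb F=\mathbb C$ and $J\tau_r=\pm r\nu$ for $\mathbb F=\mathbb H$, where $\eta$ and $\nu$ are the stable Hopf classes.

Put $d=2/\gcd(2,r)$ or $d=24/\gcd(24,r)$, respectively. After localizing each component away from $d$,
$$\Omega(M\#\mathbb FP^r)\simeq S^{k-1}\times\Omega\overline M\times\Omega\Sigma^kH.$$

By Theorem 1(b), the sign of $\pm r\nu$ does not affect the homotopy type of the gyration.

*Proof.* Let $z\in S$ act on the two pieces of (1) by
$$z(x,t)=(x,tz^{-1}),\qquad z(a,t)=(za,tz^{-1}).$$
The attaching map $(a,t)\mapsto(f(ta),t)$ is equivariant, so $S$ acts freely on $G^{\tau_r}$. A free action of a compact Lie group on a completely regular space gives a principal bundle [G].

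We identify the base. First, $(X\times S)/S=X$. Next, $(A\times S)/S\cong A$ by $(a,t)\mapsto ta$. Under this identification the attaching map becomes $f$, and the projection $A\times S\to A$ becomes the Hopf map $A\to\mathbb FP^{r-1}$. So $(A\times D)/S$ is the mapping cylinder of the Hopf map, and the base is $M\#\mathbb FP^r$.

An orbit in $A\times\{0\}$ is null-homotopic because $k<n$. Hence
$$\Omega(M\#\mathbb FP^r)\simeq S\times\Omega G^{\tau_r}.$$

The map $\tau_r$ is the pointwise product of $r$ maps, each multiplying one coordinate by $t$. These are conjugate in the connected group $SO(n)$, so $[\tau_r]$ is $r$ times the stabilization of $[\tau_1]$. The Hopf construction on the multiplication of $S$ is the Hopf map, up to sign. This gives the stated values of $J\tau_r$.

Since $\eta$ and $\nu$ have orders $2$ and $24$, we have $d\cdot J\tau_r=0$. Apply Theorem 1(b) with $\sigma=0$, and then Theorem 1(a). ∎

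**Example.** The bundle also exists for $r=1$, with base $M$. Take $\mathbb F=\mathbb H$ and $M=S^2\times S^2$, so that $n=k=4$. Then $G^{\tau_1}$ is an $S^3$-bundle over $S^2\times S^2$, so $\pi_4G^{\tau_1}$ is finite. But $G^0$ retracts onto $S^2\vee S^2$, whose fourth homotopy group is infinite. Thus item 3 of Theorem 1(c) fails, even rationally, if no dimension restriction is imposed.

## 4. Other stabilizations

The remaining general theorem of [HT] is Theorem 1.5, whose case $T=S^m\times S^{n-m}$ is their Theorem 1.6. Both proofs given there invoke a splitting theorem of Theriault [T1, Proposition 5.1]. Step 1 below replaces that theorem by a cancellation of cells. Step 2 follows [HT, §6].

Write $\Lambda=\Omega S^m$. For a based space $Y$, let $Y\rtimes\Lambda$ be $Y\times\Lambda$ with a cone attached along $\{*\}\times\Lambda$. This is a model for the half-smash product.

**Theorem 3.** Let $T$ be an $(m-1)$-connected $n$-dimensional Poincaré duality complex, with $2\le m<n$. Suppose $h:T\to S^m$ has a right homotopy inverse, and let $E$ be its homotopy fibre. Then the composite $M\#T\to T\to S^m$ has a right homotopy inverse, and its homotopy fibre is homotopy equivalent to $E\vee(\overline M\rtimes\Lambda)$.

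*Proof.* Write $T=K\cup e^n$ with $K=\overline T$. For a space $Y$ mapping to $T$, let $\widehat Y$ be the homotopy fibre of $Y\to T\to S^m$. Thus $\widehat T=E$.

The right inverse of $h$ compresses into $K$, and so also gives a right inverse for $M\#T\to S^m$. It follows too that $\widehat K$ and $E$ are simply connected, and that the fibre inclusion $\Lambda\to\widehat K$ is null-homotopic.

**Step 1. The map $\widehat K\to E$ has a right homotopy inverse.**

Let $\xi\in H^m(T)$ be the pullback of a generator of $H^m(S^m)$, and put $q=n-m$. The class $\xi$ generates an infinite cyclic direct summand, and hence so does its Poincaré dual $\zeta\in H_q(T)$. In particular $q\ge m$.

By duality, $H_i(K)=0$ for $i>q$, and $H_q(K)\cong H^m(T)$ is free. So we may take $K$ to be $q$-dimensional, with one vertex and no $1$-cells [Ha, Proposition 4C.1]. The cycle group $H_q(K)$ is a direct summand of the cellular chain group $\pi_q(K,K^{q-1})$. Extend $\zeta$ to a basis of this group and attach the $q$-cells along that basis instead. By Whitehead's theorem this preserves the homotopy type. We now have
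$$K=L\cup e^q,\qquad T=L\cup e^q\cup e^n,$$
where $e^q$ represents $\zeta$. If $\lambda\in H^q(T,L)$ is dual to $e^q$, then $\xi\smile\lambda$ generates $H^n(T,L)$.

The space $\widehat L$ is simply connected, because $L$ is simply connected and $\pi_2L\to\pi_2S^m$ is onto. Surjectivity is clear unless $q=m=2$. In that case it follows from $H_2K=H_2L\oplus\mathbb Z\zeta$ and $\langle\xi,\zeta\rangle=\langle\xi^2,[T]\rangle=0$.

Concatenation of paths makes the homology of these fibres a natural right module over the Pontryagin ring $R=H_*(\Lambda)=\mathbb Z[u]$, where $|u|=m-1$. Trivializing the path fibration over the two cells gives free modules
$$H_*(\widehat K,\widehat L)=vR,\qquad H_*(\widehat T,\widehat K)=wR,$$
where $v$ and $w$ are represented by lifts of $e^q$ and $e^n$. The boundary map of the triple is $R$-linear. For degree reasons, $\partial w=c\,vu$ for some integer $c$.

Suppose a prime $p$ divides $c$. Then $w$ mod $p$ lifts to $H_n(\widehat T,\widehat L;\mathbb Z/p)$, and the lift projects to a generator of $H_n(T,L;\mathbb Z/p)$. So the pullback of $\xi\smile\lambda$ is nonzero on it. This is impossible, since $\xi$ pulls back to zero on $\widehat T$.

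Thus $c=\pm1$, and
$$H_*(\widehat T,\widehat L)=vR/vuR=\mathbb Zv.$$
Attach to $\widehat L$ the single lifted cell representing $v$. The composite $\widehat L\cup e^q\to\widehat K\to E$ is then a homology isomorphism of simply connected spaces, hence a homotopy equivalence. This yields a right homotopy inverse $j:E\to\widehat K$.

**Step 2. Identification of the fibre.**

Compute the fibre $F=\widehat{M\#T}$ piece by piece, as in the proof of Theorem 1(a). The collapse $M\#T\to T$ sends the mapping cylinder of $f$ through the disc $D^n$, over which the path fibration is trivial. So $F$ is the homotopy pushout of
$$\widehat K\longleftarrow A\times\Lambda\xrightarrow{\ f\times1\ }X\times\Lambda,$$
where the left map does not depend on $X$ or $f$.

The left map is null-homotopic on $\{*\}\times\Lambda$, so it extends to a map $\beta:A\rtimes\Lambda\to\widehat K$. By pasting pushouts, $F$ is also the homotopy pushout of
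$$\widehat K\xleftarrow{\ \beta\ }A\rtimes\Lambda\xrightarrow{\ f\rtimes1\ }X\rtimes\Lambda. \tag{2}$$

Taking $X$ to be a point shows that $A\rtimes\Lambda\to\widehat K\to E$ is a homotopy cofibration. By Step 1, the map
$$(j,\beta):E\vee(A\rtimes\Lambda)\to\widehat K$$
is therefore a homology isomorphism. Both spaces are simply connected, so it is a homotopy equivalence. Substituting it in (2) gives $F\simeq E\vee(X\rtimes\Lambda)$. ∎
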